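\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N_0}
\numberwithin{equation}{section}
\title{A short proof of genus monotonicity for numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Write $n_g$ for the number of numerical semigroups with $g$ gaps. Liu
recently showed that $n_{g+1}\ge n_g$ for all $g$, by a computer-assisted
argument whose analytic part begins at genus $837$. We give a short proof
whose analytic part begins at genus $50$, where the table that prompted
the conjecture ends. The semigroups of depth at least four split into
Boolean lattices, and this limits how far their number can fall from one
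genus to the next. A crude count then shows that the growth at depth at
most three covers any such fall. Every estimate can be checked by hand.
The only computed inputs are published counts in genus at most $50$.
\end{abstract}
\maketitle

\section{Introduction}

A set $S\subseteq\N$ is a numerical semigroup if it contains $0$, is closed
under addition, and omits only finitely many nonnegative integers, called
its gaps. The number of gaps is the genus $g(S)$, the largest gap is the
Frobenius number $F$, and the smallest positive element is the multiplicity
$m$. Let $n_g$ count the numerical semigroups of genus $g$. On the evidence
of $n_0,\dots,n_{50}$, Bras-Amor\'os~\cite{Bras} conjectured that
$n_{g+1}\ge n_g+n_{g-1}$. Our subject is the weak form of her
conjecture~\cite[Conjecture~2]{Kaplan}, first proved by Liu~\cite{Liu}.

\begin{theorem}\label{thm:main}
The inequality $n_{g+1}\ge n_g$ holds for all $g\ge0$.
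\end{theorem}

Zhai~\cite{Zhai} had shown that $n_g\sim C\varphi^g$, where
$\varphi=(1+\sqrt5)/2$ and $C>0$, which gives the inequality beyond an
unspecified genus. Liu treats $g\ge837$ by spectral estimates and interval
arithmetic. For $g\le836$ he evaluates about eighteen million graph
polynomials and bounds the remaining ones analytically. The proof below
uses none of this machinery and no result of~\cite{Liu}.

The depth of $S\ne\N$ is $\lceil(F+1)/m\rceil$, and $\N$ has depth zero.
Depth at most three is \emph{low}, and any larger depth is \emph{high}.
Split $n_g=t_g+A_g$, where $t_g$ counts low depth and $A_g$ counts high
depth. We shall prove, with no machine computation, that
\begin{equation}\label{eq:master}
 n_{g+1}-n_g\ \ge\ t_{g-1}-\tfrac52\varphi^{g-1}-18\left(\tfrac32\right)^g
 \qquad(g\ge1).
\end{equation}
Two published enumerations then finish the proof. The table
in~\cite{Bras} shows that
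\begin{equation}\label{eq:census}
 n_0\le n_1\le\dots\le n_{50},
\end{equation}
and the appendix of Eliahou and Fromentin~\cite{EF}, where $t_g$ is
denoted $n'_g$, gives
\begin{equation}\label{eq:seed}
 t_{49}=57\,443\,335\,681,\qquad t_{50}=93\,635\,242\,237.
\end{equation}
These two values force the right side of~\eqref{eq:master} to be positive
for every $g\ge50$.

Inequality~\eqref{eq:master} rests on two observations.
\begin{itemize}
\item Minimal generators lying between $F-m$ and $F$ can be deleted
 independently. The series $\sum A_gz^g$ is therefore a sum of shifted
 powers of $1+z$. Section~\ref{sec:boolean} deduces that $A_g-A_{g+1}$ is
 at most one sixth of $A_{g-1}+A_{g-2}+A_{g-3}$, up to an error that
 Section~\ref{sec:blocks} shows to be $O((3/2)^g)$. A wasteful bound of
 order $\varphi^g$ for $A_g$ is then good enough.
\item For such a bound, the fact that no two elements of $S$ add up to $F$
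 almost suffices. It falls short only at depths four and five. There we
 also use closure under adding the second smallest positive element of $S$.
 A three-case injection in Section~\ref{sec:ladders} turns this into the
 required saving, and Section~\ref{sec:high} completes the count.
\end{itemize}
Section~\ref{sec:final} combines the estimates.

Several ingredients come from earlier work. The plan of paying for a
high-depth deficit with a low-depth surplus, both measured on the scale
$\varphi^g$, is Liu's~\cite{Liu}. The low-depth recurrence is due to Eliahou
and Fromentin~\cite{EF}. Cutting a Kunz word at its last maximum, and the
resulting series $K_d$, are taken from Bacher~\cite[Sections~7 and~9]{Bacher};
Zhu~\cite[Section~5.2]{Zhu} uses the same pairing. Families in which large
elements are chosen freely, so that the genus is binomially distributed,
appear at low depth in work of Zhao~\cite{Zhao} and Singhal~\cite{Singhal}.
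Combining a reflection with translation by an element of $S$ is a device
found in the counts of Backelin~\cite{Backelin} and Zhai~\cite{Zhai}.
Bacher, Zhu and Liu all bring in the inequalities attached to further large
gaps, and obtain growth rates below $\varphi$ for high-depth families.
Proposition~\ref{prop:drop} lets us stop at rate $\varphi$, and
Lemma~\ref{lem:saving} reaches that rate directly.

\begin{table}[ht]
\centering
\caption{Notation used throughout.}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$t_g$, $A_g$ & Numbers of low-depth and high-depth semigroups of genus $g$\\
$B_g$ & Number of high-depth ones with no gap strictly between $F-m$ and $F$\\
$A(z)$, $B(z)$ & $\sum_gA_gz^g$ and $\sum_gB_gz^g$\\
$A^*_g$, $B^*_g$ & $A_g+A_{g-1}+A_{g-2}$ and $B_g+B_{g-1}+B_{g-2}$\\
$\sigma$ & The polynomial $1+z+z^2$, so that $A^*_g=[z^g]\sigma A$\\
$q$, $r$ & The evaluation points $1/\varphi$ and $2/3$\\
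$f\preceq h$ & Each coefficient of $f$ is at most the same coefficient of $h$\\
\bottomrule
\end{tabular}
\end{table}

\section{Low-depth growth and a Boolean decomposition}\label{sec:boolean}

This section bounds the change in $t_g$ and in $A_g$ from below. Terms with
negative index are read as zero.

For $1\le i<m$, let $x_i$ be the number of gaps of $S$ congruent to $i$
modulo $m$. The sequence $x=(x_1,\dots,x_{m-1})$ is the \emph{Kunz word} of
$S$. The \emph{weight} of a word is the sum of its letters. We quote the
standard dictionary~\cite{Kunz,Rosales}; see also~\cite[Section~3.1]{Zhu}.

\begin{lemma}\label{lem:kunz}
Numerical semigroups of multiplicity $m$ correspond bijectively to the words
of $m-1$ positive integers that satisfy
\begin{equation}\label{eq:kunz}
 x_{i+j}\le x_i+x_j\quad(i+j<m),\qquad
 x_{i+j-m}\le x_i+x_j+1\quad(i+j>m).
\end{equation}
The genus equals the weight. For $m\ge2$ the depth $D$ equals the largest
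letter, and $F=(D-1)m+p$, where $p$ is the last position with $x_p=D$.
\end{lemma}

\begin{lemma}[Eliahou--Fromentin~\cite{EF}]\label{lem:low}
For $g\ge1$ we have $t_{g+1}\ge t_g+t_{g-1}$.
\end{lemma}
\begin{proof}
A word over $\{1,2,3\}$ violates~\eqref{eq:kunz} only if $x_i=x_j=1$ and
$x_{i+j}=3$ for some $i,j$. Appending $1$ or $2$ creates no such pattern.
Append $1$ to the low-depth Kunz words of weight $g$, and $2$ to those of
weight $g-1$. All the resulting words are distinct.
\end{proof}

Call a high-depth semigroup \emph{full} if it contains the interval
$I=\{F-m+1,\dots,F-1\}$. Thus $B_g$ counts the full semigroups of genus
$g$. A \emph{minimal generator} is a positive element that is not a sum of
two positive elements. For a full semigroup $T$, let $e(T)$ be the number of
its minimal generators in $I$.

\begin{lemma}\label{lem:boolean}
We have $A(z)=\sum_{T\text{ full}}z^{g(T)}(1+z)^{e(T)}$.
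\end{lemma}
\begin{proof}
Let $S$ have high depth, so that $F>3m$, and put $T=S\cup I$. An element of
$I$ plus a positive element of $T$ exceeds $F$. Hence $T$ is a semigroup
with the same $m$ and $F$, and it is full. If some element of $T\setminus S$
were a sum of two positive elements of $T$, both summands would be smaller
than $F-m$ and would lie in $S$, which is impossible. So $S$ is obtained
from $T$ by deleting minimal generators in $I$. Conversely, deleting any set
of such generators from a full $T$ leaves a semigroup $S$ with the same $m$
and $F$, and $S\cup I=T$.
\end{proof}

\begin{proposition}\label{prop:drop}
For all $g\ge0$,
\[
 A_g-A_{g+1}\le\tfrac16\bigl(A^*_{g-1}+8B^*_g+21B^*_{g-3}\bigr).
\]
\end{proposition}
\begin{proof}
Put $P_e=(6-6z+z^2\sigma)(1+z)^e$. Pascal's rule gives its coefficients up
to degree seven:
\[
\begin{array}{r|rrrrrrrr}
 e&1&z&z^2&z^3&z^4&z^5&z^6&z^7\\\hline
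 0&6&-6&1&1&1&0&0&0\\
 1&6&0&-5&2&2&1&0&0\\
 2&6&6&-5&-3&4&3&1&0\\
 3&6&12&1&-8&1&7&4&1\\
 4&6&18&13&-7&-7&8&11&5\\
 5&6&24&31&6&-14&1&19&16\\
 6&6&30&55&37&-8&-13&20&35\\
 7&6&36&85&92&29&-21&7&55\\
 8&6&42&121&177&121&8&-14&62\\
 9&6&48&163&298&298&129&-6&48\\
 10&6&54&211&461&596&427&123&42
\end{array}
\]
The last column is nonnegative and $P_0$ has degree four, so these rows have
no negative coefficient in higher degree. In particular $P_{10}\succeq0$, and
therefore $P_e\succeq0$ for all $e\ge10$. The negative entries are at least
$-8$ in degrees $1,2,3$ and at least $-21$ in degrees $4,5,6$. Hence
\[
 P_e+z\sigma(8+21z^3)\succeq0\qquad(e\ge0).
\]
Take $e=e(T)$, multiply by $z^{g(T)}$, and sum over all full $T$. By
Lemma~\ref{lem:boolean},
\[
 (6-6z+z^2\sigma)A(z)+z\sigma(8+21z^3)B(z)\succeq0.
\]
The coefficient of $z^{g+1}$ gives the proposition.
\end{proof}

What is left is to bound $B^*_g$ and $A^*_g$ from above.

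\section{Reflection blocks and the full semigroups}\label{sec:blocks}

The \emph{series} of a family of words is the sum of $z^{\text{weight}}$
over the family. Fix $d\ge3$. A \emph{$d$-pair} is a pair
$(u,v)\in\{1,\dots,d\}^2$ with $u+v\ge d$. A \emph{$d$-block} is a possibly
empty word $(y_1,\dots,y_\ell)$ for which every
\[
 \pi_i=(y_i,\,y_{\ell+1-i})\qquad(1\le i\le\ell)
\]
is a $d$-pair. A block is determined by
$\pi_1,\dots,\pi_{\lfloor\ell/2\rfloor}$ and, when $\ell$ is odd, by a
central letter. That letter is at least $d/2$, so it is never $1$. Central
letters, pairs and blocks have the series
\[
 c_d=\sum_{d/2\le i\le d}z^i,\qquad
 b_d=(d-1)z^d+\sum_{i=1}^{d}(d+1-i)z^{d+i},\qquad
 K_d=\frac{1+c_d}{1-b_d}.
\]
If the letter $d$ is forbidden, these become
\[
 c'_d=c_d-z^d,\qquad b'_d=\sum_{i=0}^{d-2}(d-1-i)z^{d+i},\qquad
 K'_d=\frac{1+c'_d}{1-b'_d}.
\]

Take a Kunz word of depth $D\ge4$ with last maximum $x_p$.
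By~\eqref{eq:kunz}, its \emph{left block} $(x_1,\dots,x_{p-1})$ is a
$D$-block, and its \emph{right block} $(x_{p+1},\dots,x_{m-1})$ is a
$(D-1)$-block. A letter $D$ at a position $i<p$ gives the gap
$(D-1)m+i\in I$. A letter $D-1$ at a position $i>p$ gives the gap
$(D-2)m+i\in I$. A full semigroup has neither. Writing $A^{(D)}$ for the
series of all Kunz words of depth $D$, we obtain
\begin{equation}\label{eq:pivot}
 A^{(D)}\preceq z^DK_DK_{D-1},\qquad
 B\preceq\sum_{D\ge4}z^DK'_DK'_{D-1}.
\end{equation}

Table~\ref{tab:values} collects the values we need. It includes the numbers
\[
 \alpha_d=q^d+q^{d+1}=q^{d-1},\qquad
 \beta_d=b_d(q)-\alpha_d,\qquad \nu_d=b_d(q)-2\alpha_d.
\]
These are the sums of $q^{u+v}$ over the $d$-pairs with $u=1$, with $u\ge2$,
and with $u,v\ge2$. The first four rows are direct substitutions. For the
last row, let $d\ge7$. Summing geometric series gives $c_d(q)\le q^2$ and
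$c'_d(r)\le3r^4$, and also
\[
 b_d(q)\le\frac{dq^d}{1-q}\le7q^5,\qquad
 b'_d(r)=(3d-9+6r^{d-1})r^d\le(3d-8)r^d\le13r^7.
\]

\begin{table}[ht]
\centering
\caption{Upper bounds at $q=1/\varphi$ and $r=2/3$.}\label{tab:values}
\begin{tabular}{@{}rccccccc@{}}
\toprule
$d$&$c_d(q)$&$b_d(q)$&$\alpha_d$&$\beta_d$&$\nu_d$&$c'_d(r)$&$b'_d(r)$\\
\midrule
$3$&0.6181&1.1459&0.3820&0.7640&0.3820&0.4445&0.7902\\
$4$&0.7640&1.0558&0.2361&0.8197&0.5836&0.7408&0.9438\\
$5$&0.4722&0.8754&0.1459&0.7295&0.5836&0.4939&0.9462\\
$6$&0.5279&0.6819&&&&0.6256&0.8595\\
$\ge7$&0.3820&0.6312&&&&0.5926&0.7609\\
\bottomrule
\end{tabular}
\end{table}

It follows from the table that
\begin{equation}\label{eq:masses}
\begin{gathered}
 K_d(q)<5\quad(d\ge6),\\
 K'_3(r)<7,\qquad K'_5(r)<28,\qquad K'_6(r)<12,\qquad K'_d(r)<7\quad(d\ge7).
\end{gathered}
\end{equation}
Since $b_3(q)$ and $b_4(q)$ exceed one, the coefficients of $K_3$ and $K_4$
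grow faster than $\varphi^n$. Section~\ref{sec:ladders} will replace these
two series by
\[
 H_d=\frac{1+c_d}{1-\tilde b_d},\qquad\text{where }\tilde b_d=b_d-z^{d+1}.
\]
Here $\tilde b_4(q)<0.97$, and $\tilde b_3(q)=1$ because
$1-\tilde b_3=(1-z-z^2)(1+z+2z^2+z^3+z^4)$.

Say that a series $f$ is \emph{$\xi$-bounded} if $0\le[z^n]f\le\xi^{-n}$ for
every $n$. For such an $f$ and any $M\succeq0$,
\begin{equation}\label{eq:extract}
 [z^g]\,Mf\le M(\xi)\,\xi^{-g}.
\end{equation}

\begin{lemma}\label{lem:bounded}
The series $\sigma H_3$, $\sigma H_4$ and $\sigma K_d$ for $d\ge5$ are
$q$-bounded. The series $\sigma K'_d$ for $d\ge4$ are $r$-bounded.
\end{lemma}
\begin{proof}
Each of these series satisfies an equation $f=\sigma(1+c)+bf$ with
$b\succeq0$, $b(0)=0$ and $b(\xi)\le1$ at the relevant point $\xi$. By
induction, it is enough to check the degrees $n\le\deg c+2$. In three cases
the coefficients in that range are
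\[
 \sigma H_3:\ 1,1,2,4,6,9;\qquad
 \sigma H_4:\ 1,1,2,2,6,8,13;\qquad
 \sigma K'_4:\ 1,1,2,2,5,6.
\]
The first two lists are bounded by $\varphi^n$ and the third by $(3/2)^n$.

Let $d\ge5$. A $d$-block of length at least three has weight at least $d+3$.
So the coefficients of $K_d$ vanish in degrees $1$ and $2$, are at most $1$
below degree $d$, and are at most $d$ in degrees $d,d+1,d+2$. Those of
$\sigma K_d$ are then $1$ for $n\le2$, at most $3$ for $3\le n<d$, and at
most $d+2$, $2d+1$, $3d$ for $n=d,d+1,d+2$. Each of these is at most
$(3/2)^n$. This settles both $\sigma K_d$ and $\sigma K'_d\preceq\sigma K_d$.
\end{proof}

\begin{proposition}\label{prop:full}
For all $g$ we have $B^*_g\le\frac{15}2(3/2)^g$.
\end{proposition}
\begin{proof}
Multiply the second bound in~\eqref{eq:pivot} by $\sigma$ and
apply~\eqref{eq:extract} to each term. Use $f=\sigma K'_4$ when $D=4$, and
$f=\sigma K'_{D-1}$ when $D\ge5$. By~\eqref{eq:masses},
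\[
 r^gB^*_g\le r^4K'_3(r)+\sum_{D\ge5}r^DK'_D(r)
 \le7r^4+28r^5+12r^6+21r^7<7.5.\qedhere
\]
\end{proof}

\section{Ladders}\label{sec:ladders}

If a Kunz word has $x_a=1$, then~\eqref{eq:kunz} gives $x_{i+a}\le x_i+1$
whenever $i+a<m$. This section measures what that condition saves.

A block $y$ of length $\ell$ is \emph{$a$-slow} if $y_{i+a}\le y_i+1$ for
$1\le i\le\ell-a$. Say that a $d$-pair $(u',v')$ \emph{follows} a $d$-pair
$(u,v)$ if
\[
 u'\le u+1\quad\text{and}\quad v'\ge v-1.
\]
A \emph{ladder} is a nonempty sequence of $d$-pairs, each following the one
before. Its weight is the sum of all its entries. In an $a$-slow block,
$\pi_{i+a}$ follows $\pi_i$. Hence the pairs along any progression of
positions with step $a$ form a ladder.

\begin{lemma}\label{lem:saving}
Let $d\ge3$, and let $Z_s$ be the series of ladders with $s$ pairs. Then
$Z_s\preceq b_d\tilde b_d^{\,s-1}$.
\end{lemma}
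\begin{proof}
As $Z_1=b_d$, it suffices to prove $b_dZ_s-Z_{s+1}\succeq z^{d+1}Z_s$. The
left side counts the sequences of $s+1$ pairs in which the first $s$ form a
ladder and the last does not follow its predecessor. Given a ladder with $s$
pairs, replace its last pair $(u,v)$ by two pairs:
\[
 (u,v)\longmapsto
 \begin{cases}
  (1,d-1),\ (d,\,v-d+2)&\text{if }u=1,\\
  (2,d),\ (v,1)&\text{if }u=2\text{ and }v\ge d-1,\\
  (1,d),\ (u,v)&\text{otherwise.}
 \end{cases}
\]
All the new pairs are $d$-pairs, since $u=1$ forces $v\ge d-1$. In each case
the weight rises by $d+1$. The first new pair follows every $d$-pair, so the
first $s$ pairs still form a ladder. The second new pair does not follow the
first: in the three cases this is because $d>2$, because $1<d-1$, and because
$u\ge3$ or $v\le d-2$. Finally, the first new pair identifies the case, and
the second then determines $(u,v)$. So the map is injective.
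\end{proof}

\begin{proposition}\label{prop:slow}
For $d\ge3$ and $a\ge1$, the series of $a$-slow $d$-blocks is
\[
 \preceq(1+z^{d+1})^{\lfloor a/2\rfloor+1}H_d.
\]
\end{proposition}
\begin{proof}
Put $L=\lfloor a/2\rfloor+1$, and fix the length $\ell=2h+\epsilon$ with
$\epsilon\in\{0,1\}$. The reflection $i\mapsto\ell+1-i$ permutes the residue
classes modulo $a$ and fixes at most two of them. From each two classes that
it exchanges, keep all the positions of one. From each fixed class, keep the
positions $i<(\ell+1)/2$. We have kept exactly one position from each of the
$h$ reflected couples. The kept positions form $k$ nonempty progressions of
step $a$, with $k\le\min(h,L)$.

A slow block is determined by the $k$ ladders on these progressions and by
its central letter, if there is one. By Lemma~\ref{lem:saving}, the series
for length $\ell$ is coefficientwise at most
\[
 c_d^{\,\epsilon}\,(\tilde b_d+z^{d+1})^k\,\tilde b_d^{\,h-k}
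 \preceq c_d^{\,\epsilon}\sum_{j=0}^{h}\binom Lj z^{(d+1)j}\,\tilde b_d^{\,h-j}.
\]
Summing over $h$ and $\epsilon$ gives the result.
\end{proof}

For left blocks we need a bound only at $z=q$, but with a ratio safely below
one. The \emph{mass} of a family is the value of its series at $q$.

\begin{lemma}\label{lem:mass}
Let $d\in\{4,5\}$, and consider the ladders with $s$ pairs and first pair
$(u,v)$. Those with $u=1$ have mass at most $\alpha_d\,(0.9)^{s-1}$. Those
with $u\ge2$ have mass at most $\beta_d\,(0.9)^{s-1}$.
\end{lemma}
\begin{proof}
For $d=5$ this holds because $b_5(q)<0.9$. Let $d=4$, and let $\mu(u,v)$ be
the mass of the pairs $(u',v')$ that follow $(u,v)$. We sort the $4$-pairs
into five classes and bound $\mu$ using at most one condition on a follower.
The last column is an upper bound for the sum of $q^{u+v}(\mu(u,v)-0.9)$
over the class.
\[
\begin{array}{lcccr}
 \text{class}&\text{mass (rounded)}&\text{condition used}&\mu\text{ is at most}&\\\hline
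 u=1&0.2361&u'\le2&0.528&-0.087\\
 u\ge2,\ v=4&0.1115&v'\ge3&0.528&-0.041\\
 u\ge2,\ v=3&0.1803&v'\ge2&0.820&-0.014\\
 u=v=2&0.1459&u'\le3&0.855&-0.006\\
 u\ge3,\ v\le2&0.3820&\text{none}&1.056&0.060
\end{array}
\]
Only the last class can contribute positively, and any part of it
contributes at most $0.060$. Consequently
\begin{equation}\label{eq:average}
 \sum_{(u,v)\in\Omega}q^{u+v}\mu(u,v)\le0.9\sum_{(u,v)\in\Omega}q^{u+v}
\end{equation}
whenever $\Omega$ contains the first class, and also when $\Omega$ is the
union of the other four.

In either of the two families, fix the first $s-1$ pairs of a ladder and let
$\Omega$ be the set of choices for pair number $s$. For $s=1$, this set is the
first class or the union of the other four. For $s\ge2$ it contains the first
class, because $(1,3)$ and $(1,4)$ follow every $4$-pair.
By~\eqref{eq:average}, passing from $s$ to $s+1$ multiplies the mass of the
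family by at most $0.9$.
\end{proof}

\section{A coefficient bound for the high-depth semigroups}\label{sec:high}

We now sum over the position of the first $1$. When it comes late,
Proposition~\ref{prop:slow} is weak, but the absence of $1$'s before it makes
up for the loss.

\begin{proposition}\label{prop:high}
For all $g$ we have $A^*_g\le15\varphi^g$.
\end{proposition}
\begin{proof}
Fix $D\in\{4,5\}$. To each Kunz word of depth $D$, with last maximum $x_p$,
we attach an integer $a$ and a $(D-1)$-block called its \emph{core}. Since a
central letter is never $1$, exactly one of the following cases holds.
\begin{enumerate}
\item The first $1$ is at a position $a<p/2$. The core is the right block.
\item The first $1$ is at a position $a$ with $p/2<a<p$. The core is the
 right block.
\item The first $1$ is at a position $a=p+j$ in the first half of the right
 block. The core is the right block with its $j$ outer pairs removed.
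\item There is no $1$ in the left block or in the first half of the right
 block. The core is the right block, and we set $a=p$.
\end{enumerate}
Replacing the core by a placeholder leaves the \emph{frame} of the word. The
frame determines the case and the value of $a$.

For a given frame, the series of possible cores is
$\preceq(1+z^D)^{\lfloor a/2\rfloor+1}H_{D-1}$. In cases (1)--(3) this is
Proposition~\ref{prop:slow}, because the core is $a$-slow. In case~(4) the
pair $(1,D-1)$ does not occur among $\pi_1,\dots,\pi_{\lfloor\ell/2\rfloor}$,
so $H_{D-1}$ is already a bound. Therefore
\begin{equation}\label{eq:frames}
 A^{(D)}\preceq z^DM_DH_{D-1},\qquad
 M_D=\sum_{\text{frames}}z^w(1+z^D)^{\lfloor a/2\rfloor+1},
\end{equation}
where $w$ is the sum of the letters of the frame other than $x_p$.

Put $\gamma=\sqrt{1+q^D}$, so that $M_D(q)\le\gamma^2\sum q^w\gamma^a$. For
$d\in\{D-1,D\}$ define
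\[
 X=\frac{\gamma\,(1+\gamma c_D(q))}{1-\gamma^2\nu_D},\qquad
 Y_d=\sum_{j\ge1}\gamma^j\beta_d^{\,j-1}\alpha_d
    =\frac{\gamma\alpha_d}{1-\gamma\beta_d}.
\]
The denominators are positive by Table~\ref{tab:values}. The number $X$ is
the sum of $\gamma^{\ell+1}q^{\text{weight}}$ over all $D$-blocks without a
$1$, where $\ell$ is the length. We bound $\sum q^w\gamma^a$ in each case.

In case~(1), let the left block have $h\ge a$ pairs. It is $a$-slow, so
sorting $\pi_1,\dots,\pi_h$ by index modulo $a$ gives $a$ ladders. Their first
pairs are $\pi_1,\dots,\pi_a$, and among these only $\pi_a$ begins with $1$.
By Lemma~\ref{lem:mass}, the mass of all choices of the $h$ pairs is at most
$\beta_D^{\,a-1}\alpha_D(0.9)^{h-a}$. Allowing for a central letter and
summing over $h$ and $a$ gives at most $10(1+c_D(q))Y_D$.

In case~(2), put $j=p-a$. In the left block, $\pi_1,\dots,\pi_{j-1}$ do not
begin with $1$, and $\pi_j$ ends with $1$. Inside these pairs lies a $D$-block
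without a $1$, whose length $\ell$ satisfies $a=j+\ell+1$. This case
contributes at most $XY_D$.

In case~(3), the left block has length $p-1$ and contains no $1$. Of the $j$
outer pairs of the right block, only the last begins with $1$. As $a=p+j$,
this case contributes at most $XY_{D-1}$. Case~(4) contributes at most $X$.

Altogether,
\[
 M_D(q)\le\gamma^2\bigl[10(1+c_D(q))Y_D+X(1+Y_D+Y_{D-1})\bigr].
\]
Substituting from Table~\ref{tab:values} gives these upper bounds:
\[
\begin{array}{c|cccccc}
 D&\gamma^2&\gamma&X&Y_D&Y_{D-1}&M_D(q)\\\hline
 4&1.1459&1.0705&5.9&2.1&2.3&79\\
 5&1.0902&1.0442&4.3&0.7&1.8&28
\end{array}
\]

Now use~\eqref{eq:frames} for $D=4,5$ and~\eqref{eq:pivot} for $D\ge6$.
Multiply by $\sigma$ and apply~\eqref{eq:extract}, with $f=\sigma H_{D-1}$ or
$f=\sigma K_{D-1}$ as supplied by Lemma~\ref{lem:bounded}. In view
of~\eqref{eq:masses},
\[
 q^gA^*_g\le79q^4+28q^5+5\sum_{D\ge6}q^D=84q^4+28q^5<14.8.\qedhere
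\]
\end{proof}

\section{The final comparison}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Propositions~\ref{prop:full} and~\ref{prop:high} into
Proposition~\ref{prop:drop}. Since
$\frac16\cdot\frac{15}2\,(8+21r^3)=\frac{160}9<18$, we get
\[
 A_g-A_{g+1}\le\tfrac52\varphi^{g-1}+18\left(\tfrac32\right)^g.
\]
Together with Lemma~\ref{lem:low}, this proves~\eqref{eq:master}.

From $\varphi^{10}<123$ we have $\varphi^{50}<2.82\cdot10^{10}$ and
$\varphi^{51}<4.57\cdot10^{10}$. So~\eqref{eq:seed} gives
$t_{g-1}>2\varphi^g$ for $g=50$ and $g=51$. Lemma~\ref{lem:low} and the
identity $\varphi^2=\varphi+1$ extend this to all $g\ge50$. Moreover
$\frac52q<1.546$ and $(3q/2)^{10}<0.47$. For $g\ge50$,
inequality~\eqref{eq:master} therefore yields
\[
 \frac{n_{g+1}-n_g}{\varphi^g}>2-1.546-18\,(0.47)^5>0.04.
\]
For $0\le g\le49$ the assertion is~\eqref{eq:census}.
\end{proof}

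\section{Concluding remarks}

Like Liu's argument, this one leaves the inequality
$n_{g+1}\ge n_g+n_{g-1}$ unproved. Here the surplus $t_{g-1}$ is spent on
the high-depth semigroups, whereas the Fibonacci inequality would need all of
it for the term $n_{g-1}$.

Liu's proof requires no enumeration of semigroups, while ours quotes
enumerations up to genus $50$. The known values of $A_g$ are much smaller
than Proposition~\ref{prop:high} allows. It would be interesting to know
whether sharper forms of Propositions~\ref{prop:full} and~\ref{prop:high} can
bring the starting genus within reach of a count by hand.

\appendix
\section{Numerical material}

The tables in Sections~\ref{sec:blocks}--\ref{sec:high} can be reproduced
from the powers of $2/3$ and the following rounded powers of $q$.
\[
\begin{array}{c|cccccc}
 k&1&2&3&4&5&6\\\hline
 q^k&0.618034&0.381966&0.236068&0.145898&0.090170&0.055728\\
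 q^{k+6}&0.034442&0.021286&0.013156&0.008131&0.005025&0.003106
\end{array}
\]

Both quoted inputs have been computed more than once. Fromentin and
Hivert~\cite{FH} determined $n_g$ for $g\le67$, which
covers~\eqref{eq:census}. The differences $t_g-t_{g-1}-t_{g-2}$, which
determine~\eqref{eq:seed}, were computed for $g\le50$ by
Bacher~\cite[Section~15.2]{Bacher} and for $g\le95$ by Zhu~\cite{Zhu}.
From~\eqref{eq:seed} the proof needs only $t_{49}\ge5.64\cdot10^{10}$ and
$t_{50}\ge9.14\cdot10^{10}$.

\section*{AI statement}
This paper was written by the AI model Claude (Anthropic). No programs were
run in deriving or checking its estimates.

\begin{thebibliography}{99}
\bibitem{Bacher} R.~Bacher, \emph{Generic numerical semigroups},
 arXiv:2105.04200.
\bibitem{Backelin} J.~Backelin, \emph{On the number of semigroups of natural
 numbers}, Math. Scand. \textbf{66} (1990), 197--215.
\bibitem{Bras} M.~Bras-Amor\'os, \emph{Fibonacci-like behavior of the number
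 of numerical semigroups of a given genus}, Semigroup Forum \textbf{76}
 (2008), 379--384.
\bibitem{EF} S.~Eliahou and J.~Fromentin, \emph{Gapsets and numerical
 semigroups}, J. Combin. Theory Ser. A \textbf{169} (2020), 105129;
 arXiv:1811.10295.
\bibitem{FH} J.~Fromentin and F.~Hivert, \emph{Exploring the tree of
 numerical semigroups}, Math. Comp. \textbf{85} (2016), 2553--2568.
\bibitem{Kaplan} N.~Kaplan, \emph{Counting numerical semigroups}, Amer.
 Math. Monthly \textbf{124} (2017), 862--875.
\bibitem{Kunz} E.~Kunz, \emph{\"Uber die Klassifikation numerischer
 Halbgruppen}, Regensburger Mathematische Schriften \textbf{11}, 1987.
\bibitem{Liu} M.~Liu, \emph{Genus monotonicity for numerical semigroups},
 arXiv:2611.38230.
\bibitem{Rosales} J.~C. Rosales, P.~A. Garc\'ia-S\'anchez, J.~I.
 Garc\'ia-Garc\'ia and M.~B. Branco, \emph{Systems of inequalities and
 numerical semigroups}, J. London Math. Soc. (2) \textbf{65} (2002), 611--623.
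\bibitem{Singhal} D.~Singhal, \emph{Distribution of genus among numerical
 semigroups with fixed Frobenius number}, arXiv:2008.02963.
\bibitem{Zhai} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups
 of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.
\bibitem{Zhao} Y.~Zhao, \emph{Constructing numerical semigroups of a given
 genus}, Semigroup Forum \textbf{80} (2010), 242--254.
\bibitem{Zhu} D.~G. Zhu, \emph{Sub-Fibonacci behavior in numerical semigroup
 enumeration}, arXiv:2202.05755.
\end{thebibliography}

\end{document}
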